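\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\divv}{\mathop{\rm div}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cm}{{\cal M}}
\newcommand{\cn}{{\cal N}}
\newcommand{\proof}{\noindent\mbox{\bf Proof} \hspace{5pt}}
\newcommand{\ruimte}{\vskip10.0pt plus 4.0pt minus 6.0pt}
\newcommand{\eop}{\hfill$\Box$\ruimte}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcounter{teller}
\renewcommand{\theteller}{\Roman{teller}}
\newenvironment{tabel}{\begin{list}%
{\rm \bf \Roman{teller}.\hfill}{\usecounter{teller} \leftmargin=1.1cm
\labelwidth=1.1cm \labelsep=0cm \parsep=0cm}}{\end{list}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Gaussian bounds without strong ellipticity}\\[10mm]
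{\large\bf Abstract}
\end{center}

\begin{list}{}{\leftmargin=1.8cm \rightmargin=1.8cm}
\item
Let $H=-\divv(C\nabla)$ on $\Ri^d$, where $C$ is an arbitrary bounded, measurable,
real, positive-semidefinite matrix.
We prove that the relaxed coefficient matrix is invertible almost everywhere on a
bounded set if and only if the semigroup kernel satisfies local Gaussian lower bounds
there, outside a subset of arbitrarily small measure.
If $d\leq3$ this is also equivalent to Gaussian upper bounds in the same sense.
The kernel is then H\"older continuous outside a small set and has the classical
small time asymptotics almost everywhere.
If $d\geq4$ these conclusions remain valid in $L_p$-form for $p<d/(d-2)$.
This range is sharp, and the kernel can be infinite on the diagonal over a set of
positive measure.
\end{list}

\vspace{6mm}

\vspace{2mm}
\noindent Keywords: Degenerate elliptic operator, heat kernel, Gaussian bounds,
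Dirichlet form.

\vspace{1mm}
\noindent AMS Classification: 35J70, 35K08, 31C25.

\vspace{10mm}

Let $C=(c_{ij})$ be a symmetric positive-semidefinite matrix of real
$L_\infty$-functions on $\Ri^d$ and consider the operator
\begin{equation}
H=-\sum^d_{i,j=1}\partial_i\,c_{ij}\,\partial_j \;\;\;.
\label{eH}
\end{equation}
If $C\geq\mu I$ for some $\mu>0$ then the theory of Nash \cite{Nash} and De Giorgi
\cite{DG} applies.
The semigroup generated by $H$ has a H\"older continuous kernel $K$, and Aronson
\cite{Aro} showed that
\begin{equation}
a'\,G_{b';t}(x-y)\leq K_t(x\,;y)\leq a\,G_{b;t}(x-y)
\label{eAro}
\end{equation}
with $G_{b;t}(x)=t^{-d/2}e^{-b|x|^2/t}$.
Ter Elst, Robinson and Zhu \cite{ERZ} proved the converse: the lower bound near the
diagonal already forces strong ellipticity.
So no degenerate operator satisfies (\ref{eAro}) with uniform constants.
Its kernel can be discontinuous and can vanish on open sets \cite{ERSZ}.

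In this paper we determine what remains of (\ref{eAro}) if one assumes nothing
beyond $C\geq0$.
We show that the lower bounds survive, outside sets of small measure, exactly where
the operator is elliptic.
No ellipticity constant and no integrability of $C^{-1}$ is needed, and the set of
ellipticity need not have interior points.
The same statement holds for the upper bounds if $d\leq3$ and it is false if $d\geq4$.

\smallskip

We first recall the meaning of (\ref{eH}).
All function spaces are real.
The form $h(\varphi)=\int dx\,(\nabla\varphi,C\nabla\varphi)$ on $W^{1,2}(\Ri^d)$ need
not be closable, but there is a largest closed positive form $h_0$ with $h_0\leq h$
\cite{Sim}.
From now on $H$ denotes the self-adjoint operator associated with $h_0$.
This is the viscosity operator of \cite{ERZ}.
Vogt \cite{Vogt} proved that there is a measurable symmetric matrix $\widehat C$, with
$0\leq\widehat C\leq C$, such that $h_0$ is the closure of the form
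$\int dx\,(\nabla\varphi,\widehat C\nabla\varphi)$ on $W^{1,2}(\Ri^d)$.
We call $\widehat C$ the {\bf relaxed matrix} and set
\[
E=\{x\in\Ri^d:\det\widehat C(x)>0\}\;\;\;.
\]
If $h$ is closable then $\widehat C=C$.
In general the distinction is essential.
If $d=1$ and $C>0$, but $1/C$ is integrable on no interval, then $\widehat C=0$
(see \cite{FOT}, Theorem~3.1.6).

The semigroup $S_t=e^{-tH}$ is positive, so its distribution kernel $K_t$ is a positive
measure on $\Ri^d\times\Ri^d$.
Bounds on $K_t$ are initially understood as inequalities between measures.
We say that a statement holds {\bf almost uniformly} on a bounded measurable set $\Omega$
if for each $\varepsilon>0$ there is a compact $X\subseteq\Omega$, with
$|\Omega\setminus X|<\varepsilon$, such that it holds for $x,y\in X$.
The constants may depend on $X$, but $X$ may not depend on $t$.

\begin{thm}\label{t1}
Let $\Omega\subset\Ri^d$ be bounded and measurable.
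The following conditions are equivalent, where each bound is required to hold almost
uniformly on $\Omega$, for all $t\in\langle0,1]$, with some $a,b,r>0$.
\begin{tabel}
\item\label{t1-1}
$\widehat C(x)$ is invertible for almost every $x\in\Omega$.
\item\label{t1-2}
$K_t(x\,;y)\geq a\,t^{-d/2}$ if $|x-y|\leq r\,t^{1/2}$.
\item\label{t1-3}
$K_t(x\,;y)\geq a\,G_{b;t}(x-y)$ if $|x-y|\leq r$.
\end{tabel}
If $d\leq3$ then they are also equivalent to each of the following.
\begin{tabel}
\setcounter{teller}{3}
\item\label{t1-4}
$K_t(x\,;y)\leq a\,t^{-d/2}$.
\item\label{t1-5}
$K_t(x\,;y)\leq a\,G_{b;t}(x-y)$.
\end{tabel}
\end{thm}

There is no hypothesis on the degeneracy of $C$ outside $\Omega$.
The restriction $|x-y|\leq r$ is needed because the system can separate into independent
parts (see Corollary~\ref{c11}).

The main work lies in the next theorem, which is valid in all dimensions.
Let $p'$ be the conjugate exponent of $p$, let $\|C\|$ be the $L_\infty$-norm of $C$,
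and set $p_d=d/(d-2)$ if $d\geq3$ and $p_d=\infty$ if $d\leq2$.
For $x\in E$ the Gaussian with coefficients frozen at $x$ is
\[
\Gamma^x_t(y)=(4\pi t)^{-d/2}\,(\det\widehat C(x))^{-1/2}\,
e^{-(y-x,\,\widehat C(x)^{-1}(y-x))/(4t)}\;\;\;.
\]

\begin{thm}\label{t2}
After removal of a null set from $E$ there are probability densities $k^x_t$ on $\Ri^d$,
for all $x\in E$ and $t>0$, such that $k^x_{t+s}=S_sk^x_t$ and such that, for each
$f\geq0$ and $t>0$, one has $(S_tf)(x)=(k^x_t,f)$ for almost every $x\in E$.
If $p\in[1,p_d\rangle$ then the following are valid.
\begin{tabel}
\item\label{t2-1}
There are a $b>0$, depending only on $d$, $p$ and $\|C\|$, and a finite measurable
function $w$ on $E$ such that
\[
\|e^{b|\,\cdot\,-x|^2/t}\,k^x_t\|_p\leq w(x)\,t^{-d/(2p')}
\]
for all $x\in E$ and $t\in\langle0,1]$.
\item\label{t2-2}
Almost uniformly on each bounded measurable subset of $E$ the maps
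$x\mapsto k^x_t\in L_p$, with $t>0$, are H\"older continuous.
The exponent depends only on $d$ and $p$.
\item\label{t2-3}
$\lim_{t\to0}t^{d/(2p')}\,\|k^x_t-\Gamma^x_t\|_p=0$ for all $x\in E$.
\end{tabel}
\end{thm}

The theorem provides a version of the kernel which is defined everywhere on $E\times E$,
\begin{equation}
K_t(x\,;y)=(k^x_s,k^y_{t-s})\in[0,\infty]\;\;\;.
\label{eK}
\end{equation}
By symmetry of $S$ this is independent of $s\in\langle0,t\rangle$.
For each $x\in E$ it equals $k^x_t(y)$ for almost every $y\in E$.
If $d\leq3$ one can choose $p=2$.
Then (\ref{eK}) with $s=t/2$, the Cauchy--Schwarz inequality and the bound
$|x-y|^2\leq2|x-z|^2+2|y-z|^2$ give the following.

\begin{cor}\label{c3}
Let $d\leq3$.
There are a $b>0$ and a finite measurable function $w$ such that
\[
K_t(x\,;y)\leq w(x)\,w(y)\,G_{b;t}(x-y)
\]
for all $x,y\in E$ and $t\in\langle0,1]$.
The kernels $K_t$ are H\"older continuous almost uniformly on bounded subsets of $E$, and
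\[
\lim_{t\to0}\,(4\pi t)^{d/2}\,K_t(x\,;x)=(\det\widehat C(x))^{-1/2}
\]
for all $x\in E$.
\end{cor}

The restrictions on $p$ and $d$ are sharp.

\begin{thm}\label{t4}
Let $d\geq3$.
There are coefficients with $0<C\leq2I$ almost everywhere and $h$ closable, and a
bounded set $Z$ of positive measure, such that $k^x_t\notin L_{d/(d-2)}$ for all
$x\in Z$ and $t>0$.
If $d\geq4$ then $K_t(x\,;x)=\infty$ for all $x\in Z$ and $t>0$, and
Conditions~{\rm\ref{t1-4}} and {\rm\ref{t1-5}} of Theorem~{\rm\ref{t1}} fail for $\Omega=Z$.
\end{thm}

Earlier extensions of the Nash--De Giorgi theory give estimates at every point, but
under a quantitative hypothesis on the degeneracy.
This can be integrability of a power of $C^{-1}$ \cite{Tru} \cite{BS}, a Muckenhoupt
condition \cite{FKS}, or a bound on coarse-grained coefficients \cite{AADKM} \cite{AAKT}.
These papers also allow unbounded coefficients.
For general viscosity operators the closest result is that of ter Elst and Ouhabaz
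\cite{EO}, who proved Gaussian upper bounds inside an open set on which $C$ is strongly
elliptic.
The threshold $d=4$ has a known counterpart at large times, for random walks among
bounded independent conductances \cite{BBHK} \cite{BB}.
The traps in the proof of Theorem~\ref{t4} are modelled on those papers.

Our argument has two main steps.
First, closability alone gives a Nash inequality on large subsets of $E$.
Secondly, these subsets need not admit cut-off functions, and the diffusion can leave
them at once.
We therefore pass to the trace of the form on such a set and use the maximal ergodic
theorem to control the time spent outside it.

\smallskip

In the proofs of Theorems~\ref{t1} and \ref{t2} we replace $C$ by $\widehat C$.
Set $A=C^{1/2}$ and let $T$ be the closure of $A\nabla$, so that
$h_0(\varphi)=\|T\varphi\|_2^2$ and $H=T^*T$.
By approximation $T(\chi\varphi)=\chi T\varphi+\varphi A\nabla\chi$ and
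$T\Phi(\varphi)=\Phi'(\varphi)T\varphi$ for all $\varphi\in D(T)$, all
$\chi\in C_c^\infty$ and all $\Phi\in C^1(\Ri)$ with $\Phi(0)=0$ and $\Phi'$ bounded.
The semigroup $S$ is contractive on each $L_q$ and $S_t\one=\one$ \cite{ERSZ}.
It is holomorphic on $L_q$ if $1<q<\infty$ (\cite{Dav}, Theorem~1.4.2).
Moreover,
\begin{equation}
|(\varphi,S_t\psi)|\leq e^{-\rho^2/(4\|C\|t)}\,\|\varphi\|_2\,\|\psi\|_2
\label{eDG}
\end{equation}
if the supports of $\varphi$ and $\psi$ are at distance $\rho$.
This is the Davies--Gaffney estimate, which is inherited from the strongly elliptic
approximants (see \cite{ERSZ}, Section~3).
The letter $c$ denotes positive constants which can change from line to line.

Since $T$ is closed, $D(T^*)$ contains a sequence $F_1,F_2,\ldots$ which is dense in
$L_2(\Ri^d;\Ri^d)$.
Call $x\in E$ {\bf regular} if the vectors $F_m(x)$ span $\Ri^d$ and $x$ is a Lebesgue
point, in the $L_2$-sense, of $A$ and of all the $F_m$ and $T^*F_m$.
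Each constant vector field on a ball is the almost everywhere limit of a subsequence of
the $F_m$.
So almost every $x\in E$ is regular.
Given $x$ and a sequence $r_n\to0$ we set $A_n(y)=A(x+r_ny)$, and we let $T_n$, $H_n$ and
$S^{(n)}$ denote the corresponding rescaled operators.

The first lemma adapts the blow-up argument of De Philippis and Rindler \cite{DPR}.
Eriksson-Bique and Murugan \cite{EBM} used vector fields of the same kind to apply
\cite{DPR} to Dirichlet forms.

\begin{lemma}\label{l5}
Let $x$ be regular, $r_n\to0$ and $B$ an open ball.
Suppose that $\varphi_n\in D(T_n)$ and that $\|\varphi_n\|_\infty$ and
$\|T_n\varphi_n\|_{L_2(B)}$ are bounded.
Then there is a $\varphi\in W^{1,2}(B)$ such that, along a subsequence,
$\varphi_n\to\varphi$ strongly and $T_n\varphi_n\to A(x)\nabla\varphi$ weakly in $L_2(B)$.
\end{lemma}
\proof
Choose linear combinations $F^1,\ldots,F^d$ of the $F_m$ with $A(x)F^i(x)=e_i$, the
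standard basis vectors.
Set $F^i_n(y)=F^i(x+r_ny)$.
Then $F^i_n\to A(x)^{-1}e_i$, $A_nF^i_n\to e_i$ and
$T_n^*F^i_n=r_n(T^*F^i)(x+r_n\,\cdot\,)\to0$ in $L_{2,{\rm loc}}$.
The product rule gives the distributional identity
\begin{equation}
\divv(\psi A_nF^i_n)=F^i_n\cdot T_n\psi-\psi\,T_n^*F^i_n
\label{ediv}
\end{equation}
for all $\psi\in D(T_n)$.
Apply this to $\psi_n=\chi\varphi_n$ with $\chi\in C_c^\infty(B)$.
Then $\partial_i\psi_n=\divv U^i_n+g^i_n$, where $U^i_n=\psi_n(e_i-A_nF^i_n)\to0$ in $L_2$
and the $g^i_n$ are bounded in $L_1$ and supported in $B$.
Let $\kappa_i$ be the multiple of $y_i|y|^{-d}$ for which $\sum_i\partial_i\kappa_i=\delta$.
Then
\[
\psi_n=\sum_i\kappa_i*\divv U^i_n+\sum_i\kappa_i*g^i_n\;\;\;.
\]
The first sum tends to zero in $L_2$ by Plancherel's theorem.
The second is relatively compact in $L_1(B)$ by the Kolmogorov--Riesz criterion, since
$\kappa_i\in L_{1,{\rm loc}}$.
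But $\chi$ is arbitrary and the $\varphi_n$ are uniformly bounded.
So along a subsequence $\varphi_n\to\varphi$ in $L_2(B)$ and $T_n\varphi_n\to W$ weakly.
The limit of (\ref{ediv}) with $\psi=\varphi_n$ is $\partial_i\varphi=(A(x)^{-1}e_i)\cdot W$
on $B$.
Thus $W=A(x)\nabla\varphi$.\eop

A Poincar\'e inequality can fail on every ball, since there may be small regions which
are almost insulated from their surroundings.
But there is a substitute for medians.
Let $m(\varphi\,;B)$ be the least $s$ with $|\{\varphi\leq s\}\cap B|\geq|B|/2$.
Then $|m(\varphi\,;B)-s|\leq2|B|^{-1}\int_B|\varphi-s|$ for all $s\in\Ri$.
For $N\in\Ni$ let $E_N$ be the set of $x\in\Ri^d$ such that
\begin{equation}
|m(\varphi\,;B')-m(\varphi\,;B'')|^2\leq N\,r^{2-d}\int_{B(x;r)}|T\varphi|^2
\label{emed}
\end{equation}
for all $\varphi\in D(T)$, all $r<1/N$ and all balls $B',B''\subseteq B(x\,;r)$ with radii
larger than $r/4$.
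The $E_N$ are increasing.
They are closed, because the conditions on the radii are strict.

\begin{lemma}\label{l6}
Each regular point belongs to some $E_N$.
\end{lemma}
\proof
Suppose that for each $n$ the inequality (\ref{emed}) with $N=n$ fails for some
$\varphi_n$ and $r_n<1/n$, with medians $m_n'<m_n''$.
Choose a non-decreasing $\Phi_n\in C^1(\Ri)$ with $\Phi_n(0)=0$ which increases by one on
$[m_n',m_n'']$, is constant on either side, and satisfies $\Phi_n'\leq2(m_n''-m_n')^{-1}$.
Set $\psi_n(y)=\Phi_n(\varphi_n(x+r_ny))$.
Then $|\psi_n|\leq1$ and $\int_{B(0;1)}|T_n\psi_n|^2\leq4/n$.
By Lemma~\ref{l5} a subsequence converges to a constant in $L_2(B(0\,;1))$.
This is impossible, since $\psi_n$ takes two values which differ by one, each on a subset
of $B(0\,;1)$ of measure at least $|B(0\,;1/4)|/2$.\eop

Next we sum (\ref{emed}) over scales, in the manner of Hedberg \cite{Hed} and Haj{\l}asz
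\cite{Haj}.
Let $\cm$ be the Hardy--Littlewood maximal operator.
Whenever a set $X$ is given, $V$ denotes multiplication by $\one_X$.

\begin{lemma}\label{l7}
Let $X\subseteq E_N$ be compact and let $\nu\geq d$ with $\nu>2$.
There is a $c>0$ such that if $\lambda\geq1$, $\varphi\in D(T)$ and
$\eta=|T\varphi|^2+\lambda\varphi^2$ then
\begin{equation}
\|V\varphi\|_2^{2+4/\nu}\leq c\,\lambda^{d/\nu-1}\,\|\eta\|_1\,\|V\varphi\|_1^{4/\nu}\;\;\;.
\label{eNash}
\end{equation}
Moreover,
\begin{equation}
|\varphi(x)-\varphi(y)|\leq c\,|x-y|\,\big((\cm\eta)(x)^{1/2}+(\cm\eta)(y)^{1/2}\big)
\label{eHaj}
\end{equation}
for all Lebesgue points $x,y\in X$ of $\varphi$ with $|x-y|<(2N)^{-1}$.
\end{lemma}
\proof
Let $r<1/N$ and $r_j=2^{-j}r$.
At a Lebesgue point $x\in X$ the medians converge to $\varphi(x)$.
So
\begin{equation}
|\varphi(x)-m(\varphi\,;B(x\,;r))|
\leq c\sum_{j\geq0}r_j\Big(r_j^{-d}\int_{B(x;r_j)}\eta\Big)^{1/2}\;\;\;.
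\label{esum}
\end{equation}
Use this at $x$ and $y$ with $r=|x-y|$ and compare the two medians by (\ref{emed}) on
$B(x\,;2r)$.
This gives (\ref{eHaj}).

Now take $r=(2N)^{-1}\lambda^{-1/2}$.
Then $|m(\varphi\,;B(x\,;r))|$ is bounded by a multiple of the term $j=0$ in (\ref{esum}).
Set $J=r^{\nu-d}\|\eta\|_1$.
It follows that
\[
|\varphi(x)|\leq c\sum_{j\geq0}\min\big(r_j\,(\cm\eta)(x)^{1/2},\;r_j^{1-\nu/2}J^{1/2}\big)
\leq c\,(\cm\eta)(x)^{1/2-1/\nu}\,J^{1/\nu}\;\;\;.
\]
Let $\kappa=2\nu/(\nu-2)$ and $Q=\lambda^{d/\nu-1}\|\eta\|_1$.
The weak type $(1,1)$ bound for $\cm$ gives $|\{|V\varphi|>s\}|\leq c\,Q^{\kappa/2}s^{-\kappa}$.
Hence $\|V\varphi\|_2^2\leq2\sigma\|V\varphi\|_1+c\,Q^{\kappa/2}\sigma^{2-\kappa}$ for all
$\sigma>0$, and (\ref{eNash}) follows by optimizing over $\sigma$.\eop

The next proposition is the key estimate.
It says that Stampacchia's bound for the resolvent holds at almost every point of $E$,
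with the usual range of exponents and the usual scaling.
The function $f$ need not be supported in $X$, or even in $E$.

\begin{prop}\label{p8}
Let $X\subseteq E_N$ be compact and $1\vee(d/2)<q<\infty$.
There is a finite measurable function $w$ on $X$ such that
\begin{equation}
|(\lambda I+H)^{-1}f|\leq w\,\lambda^{-1+d/(2q)}\,\|f\|_q
\label{eres}
\end{equation}
almost everywhere on $X$, for all $\lambda\geq1$ and $f\in L_q(\Ri^d)$.
If $q=d+1$ one can also arrange that $u=(I+H)^{-1}f$ satisfies
\begin{equation}
|u(x)-u(y)|\leq(w(x)+w(y))\,|x-y|^\alpha\,\|f\|_q
\label{ehol}
\end{equation}
for all $x,y\in X$ outside a null set, where $\alpha>0$ depends only on $d$.
\end{prop}
\proof
We may assume that $|X|>0$.
Fix $\nu\geq d$ with $2<\nu<2q$ and set $\theta=1-\nu/(2q)>0$.

\smallskip\noindent{\bf Step 1}\hspace{5pt}
Fix $\lambda\geq1$ and for $\beta\geq0$ set $R_\beta=(\lambda I+H+\beta V)^{-1}$.
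These operators preserve positivity and act on all the $L_p$-spaces.
They satisfy $R_\beta-R_\gamma=(\gamma-\beta)R_\beta VR_\gamma$, and on positive functions
they decrease with $\beta$ and with $\lambda$.
Since $\lambda R_0\one=\one$ one has $\beta R_\beta V\one=\one-\lambda R_\beta\one\leq\one$.
By duality $\Pi_\gamma=\gamma VR_\gamma$ is a positive contraction from $L_1(\Ri^d)$ to $L_1(X)$.

The operators $VR_\beta V$ on $L_2(X)$ are self-adjoint and injective and satisfy the
resolvent identity.
So $VR_\beta V=(\beta I+L)^{-1}$ for a positive self-adjoint operator $L$ on $L_2(X)$.
The semigroup $P_s=e^{-sL}$ is positive and contractive on each $L_p(X)$, because the
$\beta VR_\beta V$ are.
(It is the semigroup of the trace form on $X$, cf.\ \cite{FOT}, Section~6.2.)
If $\psi\in D(L)$ and $\varphi=R_0L\psi$ then
\begin{equation}
\psi=V\varphi\qquad\mbox{and}\qquad(\psi,L\psi)=h_0(\varphi)+\lambda\|\varphi\|_2^2\;\;\;.
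\label{eext}
\end{equation}
Thus (\ref{eNash}) is a Nash inequality for $L$, and Nash's argument
(\cite{Dav}, Theorem~2.4.6) gives
\begin{equation}
\|P_s\|_{1\to\infty}\leq c\,\lambda^{(d-\nu)/2}\,s^{-\nu/2}
\label{eultra}
\end{equation}
for all $s>0$, with $c$ independent of $\lambda$.
We also record that, for $\beta\neq\gamma$,
\begin{equation}
(\beta I+L)^{-1}\Pi_\gamma=\gamma(\gamma-\beta)^{-1}\,V(R_\beta-R_\gamma)\;\;\;.
\label{eid}
\end{equation}

\smallskip\noindent{\bf Step 2}\hspace{5pt}
In this step $\lambda=1$.
Write ${\cal E}(\varphi)=h_0(\varphi)+\|\varphi\|_2^2$ and choose $\chi\in C_c^\infty$ with
$\chi=1$ on $X$.
Set $v=\gamma R_\gamma\one_X$.
Then $0\leq v\leq1$ and $(I+H)v=g$, where $g=\gamma V(\one-v)\geq0$.
One has ${\cal E}(v)=(g,v)\leq\|g\|_1$ and
$\|g\|_1=(g,\chi)\leq{\cal E}(v)^{1/2}{\cal E}(\chi)^{1/2}$.
Therefore
\[
\|\Pi_\gamma\one\|_1=\|v\|_1\leq\|g\|_1\leq{\cal E}(\chi)
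\]
uniformly in $\gamma$.
In particular $VR_\gamma\one$ decreases to zero, almost everywhere and in $L_1$, as
$\gamma\to\infty$.

The Hopf--Dunford--Schwartz theorem (\cite{DS}, Section~VIII.7) states that the supremum
of the time averages of a semigroup of $L_1$- and $L_\infty$-contractions is of weak type
$(1,1)$.
Abel means are averages of time averages.
Hence
\[
\big|\big\{\sup_{j\geq0}2^j(2^jI+L)^{-1}\Pi_\gamma\one>M\big\}\big|\leq c\,{\cal E}(\chi)\,M^{-1}\;\;\;.
\]
By (\ref{eid}) one has $(\beta I+L)^{-1}\Pi_\gamma\one\to VR_\beta\one$ almost everywhere as
$\gamma\to\infty$.
So Fatou's lemma shows that $w_0=1+\sup_{j\geq0}2^jVR_{2^j}\one$ is finite almost everywhere.
By monotonicity in $\beta$ and $\lambda$,
\begin{equation}
\beta\,VR_\beta\one\leq2w_0\qquad\mbox{for all }\beta,\lambda\geq1\;\;\;.
\label{emax}
\end{equation}

\smallskip\noindent{\bf Step 3}\hspace{5pt}
Let $\lambda\geq1$, $\beta_j=4^j\lambda$ and $\gamma=2\cdot4^k\lambda$, with $j,k\geq0$.
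Then $|\gamma-\beta_j|\geq(\gamma\vee\beta_j)/2$.
So (\ref{eid}) and (\ref{emax}) give $(\beta_jI+L)^{-1}\Pi_\gamma\one\leq4w_0/\beta_j$.
Consequently
\begin{equation}
\int_0^{1/\beta_j}ds\,P_s\Pi_\gamma\one\leq4e\,w_0\,\beta_j^{-1}
\qquad\mbox{and}\qquad
\int_0^\infty ds\,P_s\Pi_\gamma\one\leq\lambda^{-1}\;\;\;,
\label{etime}
\end{equation}
where the second bound is (\ref{eid}) with $\beta=0$.
Let $f\in L_1\cap L_\infty$ be positive.
H\"older's inequality for the positive operator $P_s\Pi_\gamma$ and (\ref{eultra}) give
\[
P_s\Pi_\gamma f\leq(P_s\Pi_\gamma f^q)^{1/q}(P_s\Pi_\gamma\one)^{1/q'}
\leq c\,\lambda^{(d-\nu)/(2q)}s^{-\nu/(2q)}\,\|f\|_q\,(P_s\Pi_\gamma\one)^{1/q'}\;\;\;.
\]
Integrate over $[1/\beta_{i+1},1/\beta_i]$, use H\"older's inequality in $s$ together with
(\ref{etime}), and sum over $i\geq j$.
One obtains
\begin{equation}
\int_0^{1/\beta_j}ds\,P_s\Pi_\gamma f\leq c\,w_0\,\lambda^{(d-\nu)/(2q)}\,\beta_j^{-\theta}\,\|f\|_q\;\;\;.
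\label{esmall}
\end{equation}
Since $\nu>2$ the same argument applies to $[1/\lambda,\infty\rangle$.
It bounds the integral over this interval by the right hand side of (\ref{esmall}) with $j=0$.
Therefore
\[
V(R_0-R_\gamma)f=\int_0^\infty ds\,P_s\Pi_\gamma f\leq c\,w_0\,\lambda^{-1+d/(2q)}\,\|f\|_q\;\;\;.
\]
Now let $k\to\infty$.
Then (\ref{eres}) follows by positivity and density.

\smallskip\noindent{\bf Step 4}\hspace{5pt}
Let $\lambda=1$, $q=d+1$ and $\nu=d+2$.
Suppose $\|f\|_q\leq1$.
Then $\|Vu\|_2\leq c$.
The limit $k\to\infty$ in (\ref{esmall}), followed by linearity and density, gives
\begin{equation}
|Vu-P_\sigma Vu|\leq c\,w_0\,\sigma^\theta\qquad\mbox{for }\sigma=4^{-j}\;\;\;.
\label{eapp}
\end{equation}
By (\ref{eultra}) the trace of $P_s$ is at most $c\,s^{-\nu/2}$.
So $L$ has an orthonormal basis of eigenfunctions $\psi_n$, with increasing eigenvalues
$\lambda_n$, and $n\leq c\,\lambda_n^{\nu/2}$.
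Extend $\psi_n$ as in (\ref{eext}) and let $\eta_n$ be the corresponding function in
Lemma~\ref{l7}.
Then $\|\eta_n\|_1=\lambda_n$ and $|\{\cm\eta_n>n^2\lambda_n\}|\leq c\,n^{-2}$.
By the Borel--Cantelli lemma $w_1=\sup_n(n^{-2}\lambda_n^{-1}\cm\eta_n)^{1/2}$ is finite
almost everywhere.
Moreover, $\sum_nn\lambda_n^{1/2}e^{-\sigma\lambda_n}\leq c\,\sigma^{-\nu-1/2}$.
Expand $P_\sigma Vu$ in eigenfunctions, apply (\ref{eHaj}) to each term and use (\ref{eapp}).
Then, outside a null set,
\[
|u(x)-u(y)|\leq c\,(w_0(x)+w_0(y))\,\sigma^\theta+c\,(w_1(x)+w_1(y))\,|x-y|\,\sigma^{-\nu-1/2}
\]
if $|x-y|<(2N)^{-1}$.
Optimizing over $j$ gives (\ref{ehol}) with $\alpha=\theta/(\theta+\nu+1/2)$.
For larger $|x-y|$ it follows from (\ref{eres}).\eop

Write $S_t=(t^{-1}I+H)^{-1}(t^{-1}I+H)S_t$ and use holomorphy on $L_q$.
If $X$ is replaced by a subset on which $w$ is bounded, then (\ref{eres}) gives
\begin{equation}
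\|VS_t\|_{q\to\infty}\leq a\,t^{-d/(2q)}\qquad\mbox{for all }t\in\langle0,1]\;\;\;.
\label{eqinf}
\end{equation}
The last preliminary adds Gaussian decay to this bound.

\begin{lemma}\label{l9}
Suppose that $X$ satisfies $(\ref{eqinf})$.
There are $a',b>0$, with $b$ depending only on $d$, $q$ and $\|C\|$, such that
$S_t\one_{B(z;R)^c}\leq a'e^{-bR^2/t}$ almost everywhere on $X\cap B(z\,;R/2)$ for all
$z\in\Ri^d$, $R>0$ and $t\in\langle0,1]$.
\end{lemma}
\proof
We may assume that $\vartheta=R^2/t\geq1$.
Set $t_j=8^{-j}t$ and let $f_j$ be the indicator function of the complement of
$B(z\,;(1+2^{-j})R/2)$.
Set $u_j=(1-f_{j+1})S_{t_j-t_{j+1}}f_j$.
Then $0\leq u_j\leq1$ and
\begin{equation}
S_{t_j}f_j\leq S_{t_{j+1}}u_j+S_{t_{j+1}}f_{j+1}\;\;\;.
\label{etel}
\end{equation}
The supports of $f_j$ and $1-f_{j+1}$ are at distance $2^{-j-2}R$.
Divide the former into dyadic annuli and apply (\ref{eDG}).
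This gives $\|u_j\|_q^q\leq\|u_j\|_1\leq c\,R^de^{-b_02^j\vartheta}$ with $b_0>0$ depending
only on $d$ and $\|C\|$.
Hence by (\ref{eqinf})
\[
\sum_{j\geq0}VS_{t_{j+1}}u_j\leq c\sum_{j\geq0}(8^j\vartheta)^{d/(2q)}e^{-b_02^j\vartheta/q}
\leq a'e^{-b_0\vartheta/(2q)}\;\;\;.
\]
Finally $S_{t_j}f_j\leq\one-S_{t_j}\one_{B(z;R/2)}\to0$ in $L_2(B(z\,;R/2))$.
So the lemma follows by iterating (\ref{etel}).\eop

\noindent{\bf Proof of Theorem~\ref{t2}}\hspace{5pt}
Choose a rational $p_1<p_d$ which is larger than $p$ and $(d+1)/d$, and set $q=p_1'$.
By Lemma~\ref{l6} and Proposition~\ref{p8} countably many sets $X$ satisfying (\ref{eqinf})
cover $E$ up to a null set.
For rational $t\in\langle0,1]$ the Dunford--Pettis theorem represents $VS_t$ by a jointly
measurable kernel $k^x_t(y)\geq0$.
Outside a null set of $x\in X$ one has $\|k^x_t\|_1=1$ and $k^x_{t+s}=S_sk^x_t$ for all
rational times, and
\begin{equation}
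\|k^x_t\|_{p_1}\leq a\,t^{-d/(2q)}\;\;\;,\qquad
\int_{|y-x|\geq R}dy\,k^x_t(y)\leq a'e^{-bR^2/t}\;\;\;.
\label{ek}
\end{equation}
The second bound follows from Lemma~\ref{l9} with rational $R$ and rational $z\to x$.
For general $t>0$ define $k^x_t=S_{t-s}k^x_s$ with any rational $s<t\wedge1$.
Then $t\mapsto k^x_t$ is continuous in $L_1$, and (\ref{ek}) extends to all $R>0$ and
$t\in\langle0,1]$.
Only countably many null sets have occurred, even if $p_1$ varies.
We remove these from $E$, together with the points which are not regular.

The second bound in (\ref{ek}) gives $\|e^{b|\,\cdot\,-x|^2/(2t)}k^x_t\|_1\leq c$.
Statement~\ref{t2-1} follows from this, the first bound and H\"older's inequality.

Next apply (\ref{ehol}) with $f$ replaced by $(I+H)S_tf$, for rational $t$ and for $f$ in a
countable dense subset of $L_{d+1}$.
It follows that $x\mapsto k^x_t$ is almost uniformly H\"older continuous in $L_{(d+1)/d}$.
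For fixed $t\leq1$ the bounds (\ref{ek}) control both $\|k^x_t\|_{p_1}$ and
$\int(k^x_t)^{1/2}$ uniformly on $X$.
So H\"older's inequality gives Statement~\ref{t2-2} for rational $t\leq1$.
It follows for all $t$ by contractivity.

By interpolation it suffices to prove Statement~\ref{t2-3} for $p=1$.
Fix $x\in E$ and $r_n\to0$.
Let $H_\infty$ and $S^{(\infty)}$ correspond to the constant matrix $C(x)$.
If $f\in L_2\cap L_\infty$ then the $u_n=(I+H_n)^{-1}f$ are bounded in $L_2\cap L_\infty$ and
the $T_nu_n$ are bounded in $L_2$.
By Lemma~\ref{l5} each weak limit point of $(u_n,T_nu_n)$ has the form $(u,A(x)\nabla u)$.
Testing the equation with $C_c^\infty$-functions shows that $u=(I+H_\infty)^{-1}f$.
Moreover,
\[
\|u_n\|_2^2+\|T_nu_n\|_2^2=(f,u_n)\to(f,u)=\|u\|_2^2+\|A(x)\nabla u\|_2^2\;\;\;.
\]
So the resolvents converge strongly, and hence $S^{(n)}_t\to S^{(\infty)}_t$ strongly on $L_2$.

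Set $k_{n,s}(y)=r_n^d\,k^x_{sr_n^2}(x+r_ny)$ and $\Gamma(y)=\Gamma^x_1(x+y)$.
Then $k_{n,1}=S^{(n)}_{1-s}k_{n,s}$, and we must show that $k_{n,1}\to\Gamma$ in $L_1$.
Let $\varepsilon\in\langle0,1/2\rangle$.
By (\ref{ek}) there are $s\in\langle0,\varepsilon\rangle$ and $M>0$ such that
$f_n=\one_{B(0;\varepsilon)}(k_{n,s}\wedge M)$ satisfies $\|k_{n,s}-f_n\|_1\leq2\varepsilon$
for all large $n$.
Along a subsequence $f_n\to f$ weakly in $L_2$.
Then $v_n=S^{(n)}_{1-s}f_n$ converges weakly to $v=S^{(\infty)}_{1-s}f$.
But $0\leq v_n\leq M$ and $\|T_nv_n\|_2$ is bounded.
So $v_n\to v$ in $L_{2,{\rm loc}}$ by Lemma~\ref{l5}.
Since $\|v_n\|_1=\|f_n\|_1\to\|f\|_1=\|v\|_1$, the convergence holds in $L_1$.
Finally $f$ is positive, vanishes outside $B(0\,;\varepsilon)$ and has integral in
$[1-2\varepsilon,1]$.
Hence $\|v-\Gamma\|_1\leq\delta(\varepsilon)$, where $\delta$ depends only on $C(x)$ and
$\delta(\varepsilon)\to0$ as $\varepsilon\to0$.
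Thus each sequence $r_n\to0$ has a subsequence with
$\limsup\|k_{n,1}-\Gamma\|_1\leq2\varepsilon+\delta(\varepsilon)$.
This proves Statement~\ref{t2-3}.\eop

We now turn to the lower bounds.
The usual chaining argument is not available, because the segment between two good points
can pass through bad regions of size much larger than $t^{1/2}$.
Instead we combine (\ref{emed}) with the logarithmic estimate of Moser \cite{Mos}.

\begin{prop}\label{p10}
Up to a null set $E$ is a countable union of bounded sets $X$ of positive measure, for each
of which there are $a,b>0$ such that $K_t(x\,;y)\geq a\,G_{b;t}(x-y)$ for all $x,y\in X$ and
$t\in\langle0,1]$.
\end{prop}
\proof
By Egorov's theorem $E$ is covered, up to a null set, by countably many sets $Y$ such that
$Y\subseteq E_N$ for some $N$, $C\geq\mu I$ on $Y$ for some $\mu>0$, and
$\|k^x_t-\Gamma^x_t\|_1\to0$ uniformly on $Y$.
Fix such a $Y$.
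There is a $\delta>0$ such that $\Gamma^x_{t/2}$ and $\Gamma^y_{t/2}$ exceed
$2\delta t^{-d/2}$ on $B(x\,;t^{1/2})$ whenever $x,y\in Y$ and $|x-y|^2\leq t$.
So for small $t$ each of $k^x_{t/2}$ and $k^y_{t/2}$ exceeds $\delta t^{-d/2}$ on three
quarters of this ball.
By (\ref{eK}) there are $a,\tau>0$ such that
\begin{equation}
K_t(x\,;y)\geq a\,t^{-d/2}\qquad\mbox{if }x,y\in Y\mbox{ and }|x-y|^2\leq t\leq\tau\;\;\;.
\label{enear}
\end{equation}
In particular $k^x_t\geq a\,t^{-d/2}$ almost everywhere on $Y\cap B(x\,;t^{1/2})$.
By the density theorem $Y$ is covered, up to a null set, by countably many $X\subseteq Y$ of
positive measure with the following properties, where $\tau$ is decreased depending on $X$.
One has $\tau\leq(4N)^{-2}$, the diameter of $X$ is less than $(\tau/2)^{1/2}$, and
$|Y\cap B(x\,;\rho)|\geq\frac34|B(x\,;\rho)|$ for all $x\in X$ and $\rho^2\leq\tau$.

Let $x,y\in X$, $t\leq\tau$, $R=|x-y|$ and $\vartheta=R^2/t$.
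By (\ref{enear}) we may assume that $\vartheta>1$.
Set $\rho=t/(MR)$ and $\lambda=\rho^{-2}$, where $M\geq3$ is chosen below.
Then $9\rho^2\leq t$.
Write $Y_x=Y\cap B(x\,;\rho)$ and $Y_y=Y\cap B(y\,;\rho)$, and set
\[
u=\lambda(\lambda I+H)^{-1}\one_{Y_x}=\lambda\int_0^\infty ds\,e^{-\lambda s}S_s\one_{Y_x}\;\;\;.
\]
By (\ref{enear}) the times $s\in[4\rho^2,5\rho^2]$ give $u\geq c_0>0$ on $Y_x$.
Hence $m(u\,;B(x\,;\rho))\geq c_0$.
The constants $c_0$, and $c_1$ below, are independent of $x$, $y$, $t$ and $M$.

Let $\varepsilon>0$ and $\varphi=\log(1+u/\varepsilon)\in D(T)$.
Test the inequality $(\lambda I+H)u\geq0$ with $\chi^2(u+\varepsilon)^{-1}$, where
$\chi\in C_c^\infty$.
Then
\[
\|\chi T\varphi\|_2^2\leq\lambda\|\chi\|_2^2+2\,\|\chi T\varphi\|_2\,\|A\nabla\chi\|_2\;\;\;.
\]
Therefore $r^{2-d}\int_B|T\varphi|^2\leq c\,(r/\rho)^2$ for each ball $B$ of radius
$r\geq\rho$, uniformly in $\varepsilon$.
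Let $r_j=2^j\rho$ and choose $J$ with $R\leq r_J<2R$.
By (\ref{emed}) the medians of $\varphi$ on $B(x\,;r_j)$ and $B(x\,;r_{j+1})$ differ by at
most $c\,2^j$ for $j<J$.
The same is true at $y$.
The medians on $B(x\,;r_J)$ and $B(y\,;r_J)$ differ by at most $c\,2^J$, since both balls lie
in $B(x\,;2r_J)$ and $2r_J<1/N$.
So $|m(\varphi\,;B(x\,;\rho))-m(\varphi\,;B(y\,;\rho))|\leq c_1R/\rho=c_1M\vartheta$.
Medians commute with strictly increasing continuous functions.
Hence the limit $\varepsilon\to0$ gives $m(u\,;B(y\,;\rho))\geq c_0e^{-c_1M\vartheta}$.

Thus $u\geq c_0e^{-c_1M\vartheta}$ on a subset of $Y_y$ of measure at least
$|B(y\,;\rho)|/4$.
Set $F(s)=|B(y\,;\rho)|^{-1}(\one_{Y_y},S_s\one_{Y_x})$.
Then $0\leq F\leq1$ and
\[
\lambda\int_0^\infty ds\,e^{-\lambda s}F(s)\geq4^{-1}c_0\,e^{-c_1M\vartheta}\;\;\;.
\]
The times $s>t/2$ contribute at most $e^{-\lambda t/2}=e^{-M^2\vartheta/2}$.
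Fix $M$ so large that this is at most $8^{-1}c_0e^{-c_1M\vartheta}$ for all $\vartheta\geq1$.
Then $F(s)\geq8^{-1}c_0e^{-c_1M\vartheta}$ for some $s\leq t/2$.
Set $\sigma=(t-s)/2\in[t/4,t/2]$.
By (\ref{eK}) and (\ref{enear})
\[
K_t(x\,;y)=(k^y_\sigma,S_sk^x_\sigma)\geq c\,t^{-d}\rho^dF(s)
\geq c\,t^{-d/2}\,\vartheta^{-d/2}e^{-c_1M\vartheta}\;\;\;.
\]
This is the required bound for $t\leq\tau$.

Finally let $t\in[\tau,1]$.
One has $k^x_{\tau/2}\geq c\,\one_X$ for all $x\in X$.
So the spectral theorem gives
$K_t(x\,;y)\geq c^2(\one_X,S_{t-\tau}\one_X)\geq c^2(\one_X,S_1\one_X)>0$.\eop

\noindent{\bf Proof of Theorem~\ref{t1}}\hspace{5pt}
Assume \ref{t1-1}.
Up to a set of small measure $\Omega$ is a finite union of disjoint compact sets, each
contained in one of the sets of Proposition~\ref{p10}.
Then \ref{t1-3} holds with any $r$ smaller than their mutual distances.
If $d\leq3$ then \ref{t1-5} follows from Corollary~\ref{c3}.
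The implications \ref{t1-3}$\Rightarrow$\ref{t1-2} and \ref{t1-5}$\Rightarrow$\ref{t1-4} are
immediate.

The implication \ref{t1-2}$\Rightarrow$\ref{t1-1} is a local form of the argument of
\cite{CKS} and \cite{ERZ}.
Suppose that the bound holds on $X\times X$ and let $\varphi\in C_c^\infty$.
Then
\begin{align*}
h_0(\varphi)&\geq t^{-1}(\varphi,(I-S_t)\varphi)=(2t)^{-1}\int dK_t(x\,;y)\,|\varphi(x)-\varphi(y)|^2\\
&\geq\frac a2\int_Xdx\int_{|z|\leq r}dz\,\one_X(x+t^{1/2}z)\,t^{-1}|\varphi(x+t^{1/2}z)-\varphi(x)|^2\;\;\;.
\end{align*}
In the limit $t\to0$ one obtains $h_0(\varphi)\geq\mu\int_X|\nabla\varphi|^2$ with $\mu>0$.
Add these inequalities for $\varphi(x)=\psi(x)\cos(k\,\xi\cdot x)$ and
$\varphi(x)=\psi(x)\sin(k\,\xi\cdot x)$, divide by $k^2$ and let $k\to\infty$.
Then $\int\psi^2(\xi,C\xi)\geq\mu|\xi|^2\int_X\psi^2$ for all $\psi\in C_c^\infty$ and
$\xi\in\Ri^d$.
So $C\geq\mu I$ almost everywhere on $X$.

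Finally suppose that the bound in \ref{t1-4} holds on $X\times X$.
Let $x\in X$ be a Lebesgue point of $C$ and $\one_X$.
Take $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$ and set
$\varphi_r(y)=r^{-d/2}\varphi((y-x)/r)$.
Then
\[
1-t\,h_0(\varphi_r)\leq(\varphi_r,S_t\varphi_r)\leq a\,t^{-d/2}\|\varphi_r\|_1^2+2\,\|\one_{X^c}\varphi_r\|_2\;\;\;.
\]
Set $t=sr^2$ and let $r\to0$.
One finds that
\[
1-s\int(\nabla\varphi,C(x)\nabla\varphi)\leq a\,s^{-d/2}\,\|\varphi\|_1^2
\]
for all $s>0$.
If $C(x)\xi=0$ with $\xi\neq0$, compress $\varphi$ in the direction $\xi$ while keeping
$\|\varphi\|_2=1$.
The left hand side is unchanged and the right hand side tends to zero.
This is a contradiction for small $s$.
So \ref{t1-4} implies \ref{t1-1}, in every dimension.\eop

It remains to construct the example.
We insert many small traps, each of which holds the diffusion for a time of order one.
They are built with the change of variables used for approximate cloaking \cite{KSVW}.
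This makes the resolvent easy to estimate.
We write $\Delta=-\sum_i\partial_i^2$ and $\cn(y)=|y|^{2-d}$.

\ruimte
\noindent{\bf Proof of Theorem~\ref{t4}}\hspace{5pt}
We choose centres $z_i$ and radii $\delta_i$ in generations $k=1,2,\ldots\,$.
Set $\theta_k=2^{-k}/12$ and $U_1=\langle0,1\rangle^d$.
Given an open set $U_k$ and an $\ell_k>0$, the centres of generation $k$ are the
$z_i\in\ell_k\Zi^d$ for which the closed cube with centre $z_i$ and side $\ell_k$ lies in $U_k$.
Set $\delta_i=\theta_k\ell_k$, and obtain $U_{k+1}$ by removing the closures of the
$B(z_i\,;3\delta_i)$ from $U_k$.
If $x\in U_k$ then the sum of $\delta_i^d|x-z_i|^{-d}$ over generation $k$ is $\theta_k^d$
times a Riemann sum of a divergent integral.
So it tends to infinity as $\ell_k\to0$.
Choose $\ell_k$ so that it exceeds one outside a subset of $U_k$ of measure $2^{-k}$.
The balls $B(z_i\,;3\delta_i)$ are disjoint, with total measure at most
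$\sum_k(6\theta_k)^d<1/2$.
Hence $Z=\bigcap_kU_k$ has positive measure and, by the Borel--Cantelli lemma,
\begin{equation}
\sum_i\delta_i^d\,|x-z_i|^{-d}=\infty\qquad\mbox{for almost every }x\in Z\;\;\;.
\label{edivg}
\end{equation}

Set $B_i=B(z_i\,;2\delta_i)$ and $\varepsilon_i=\delta_i^{d/(d-2)}$.
Let $\Psi$ be the identity outside $\bigcup B_i$.
On $B_i$ let it be the radial map about $z_i$ whose profile $\psi$ is piecewise linear with
$\psi(0)=0$, $\psi(\delta_i)=\varepsilon_i$ and $\psi(2\delta_i)=2\delta_i$.
Then $\Psi$ is a Lipschitz homeomorphism which is bi-Lipschitz on each $B_i$.
Define
\[
C=(\det D\Psi)\,\big((D\Psi)^*D\Psi\big)^{-1}\qquad\mbox{and}\qquad
\omega=(\det D\Psi)^{-1}\circ\Psi^{-1}\;\;\;.
\]
On $B_i$ the eigenvalues of $C$ at radius $r$ are $(\psi/r)^{d-1}/\psi'$ and
$\psi'(\psi/r)^{d-3}$.
Thus $0<C\leq2I$, and $C=\delta_i^2I$ on $B(z_i\,;\delta_i)$.
Moreover, $1/2\leq\omega\leq(\delta_i/\varepsilon_i)^d$ on $B_i$ and $\int_{B_i}\omega=|B_i|$.

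Let $\varphi\in C_c^\infty$ and $\tilde\varphi=\varphi\circ\Psi^{-1}$.
Then $\tilde\varphi-\varphi$ is a sum of Lipschitz functions supported in the $\overline{B_i}$.
A change of variables on each ball shows that the sum converges in $W^{1,2}$ and that
\begin{equation}
h(\varphi)=\|\nabla\tilde\varphi\|_2^2\qquad\mbox{and}\qquad\|\varphi\|_2^2=\int\omega\,\tilde\varphi^2\;\;\;.
\label{ecv}
\end{equation}
Since $\omega\geq1/2$ it follows that $h$ is closable and that (\ref{ecv}) extends to $D(h_0)$.

Next set $\omega'=\omega\one_{\bigcup B_i}$.
We claim that $\cn*\omega'$ is bounded.
Fix $y$.
There is at most one $i$ with $|y-z_i|<3\delta_i$.
Splitting the integral at distance $\varepsilon_i$ from $y$ bounds the contribution of this
$B_i$ by $c\,\delta_i^d\varepsilon_i^{2-d}=c$.
Each other ball contributes at most $c\,\delta_i^d\cn(y-z_i)$.
In generation $k$ at most one of these has $|y-z_i|<\ell_k/2$, and it contributes at most
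$c\,\theta_k^2$.
The rest contribute at most $c\,\theta_k^d(\cn*\one_{U_1})(y)$.
Summation over $k$ proves the claim.
Since $\cn(x-y)\cn(y-z)\leq2^{d-2}\cn(x-z)(\cn(x-y)+\cn(y-z))$ one deduces that
\begin{equation}
\cn*(\omega'(\cn*g))\leq c\,\cn*g\qquad\mbox{for all }g\geq0\;\;\;.
\label{e3G}
\end{equation}

Let $\phi(y)=(1-|y|^2)_+^3$ and $\phi_i(y)=\phi((y-z_i)/\delta_i)$.
With $s=(1-|y|^2)_+$ one has $\Delta\phi=6s((d+4)s-4)\leq c\,\phi$.
So $\phi_i\in D(H)$ and $H\phi_i\leq c\,\phi_i$.
Therefore $S_t\phi_i\geq e^{-ct}\phi_i$ for all $i$.

Let $\lambda\in\langle0,1]$ and $u_i=(\lambda I+H)^{-1}\phi_i$.
The function $\tilde u_i$ is positive, bounded and square integrable.
Test the equation for $u_i$ with the Lipschitz functions $\chi\circ\Psi$, where
$\chi\in C_c^\infty$.
This gives $(\Delta+\lambda\omega)\tilde u_i=g_i$, where $g_i=\omega\tilde\phi_i$ is supported
in $B_i$ and $\|g_i\|_1=\delta_i^d\|\phi\|_1$.
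In particular
\[
(\Delta+\lambda/2)\tilde u_i\leq g_i\qquad\mbox{and}\qquad
(\Delta+1)\tilde u_i\geq g_i-\lambda\,\omega'\tilde u_i\;\;\;.
\]
The first inequality gives $\tilde u_i\leq c\,\cn*g_i$.
The kernel of $(\Delta+1)^{-1}$ is at most $c\,\cn$ and is comparable to $\cn$ on bounded sets.
So the second inequality and (\ref{e3G}) give $\tilde u_i\geq(c'-c\lambda)\,\cn*g_i$ on $U_1$,
with $c,c'>0$ independent of $i$ and $\lambda$.
Fix $\lambda$ so small that $c'-c\lambda>0$.
Since $\Psi$ is the identity on $Z$ one has $u_i(x)\geq c\,\delta_i^d|x-z_i|^{2-d}$ for almost
every $x\in Z$.

Now set $p=d/(d-2)$ and $F=(\lambda I+H)^{-1}k^x_t$.
For almost every $x\in Z$, all rational $t>0$ and all $i$,
\[
(F,\phi_i)=(S_tu_i)(x)\geq e^{-ct}u_i(x)\geq c_t\,\delta_i^d\,|x-z_i|^{2-d}\;\;\;.
\]
H\"older's inequality gives $\int_{B_i}F^p\geq c_t\,\delta_i^d|x-z_i|^{-d}$.
So $F\notin L_p$ by (\ref{edivg}), and hence $k^x_t\notin L_p$.
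This extends to all $t>0$ by contractivity.
We remove the exceptional null set from $Z$.

If $d\geq4$ then $p\leq2$.
Since $k^x_{t/2}\in L_1$ one has $K_t(x\,;x)=\|k^x_{t/2}\|_2^2=\infty$ on $Z$.
If $K_t$ is bounded on $X\times X$ then $VS_{t/2}$ is bounded from $L_2$ to $L_\infty$, and so
$k^x_{t/2}\in L_2$ for almost every $x\in X$.
For $X\subseteq Z$ this forces $|X|=0$.\eop

We conclude with the question of strict positivity.
The examples of \cite{ERSZ} show that a degenerate operator can split into a direct sum.
If the operator is elliptic almost everywhere this is the only obstruction, both to strict
positivity and to almost uniform Gaussian lower bounds.

\begin{cor}\label{c11}
Suppose that $\widehat C$ is invertible almost everywhere.
Then, up to a null set, $\Ri^d$ is a countable disjoint union of sets $\Omega_i$ such that $S$
leaves each $L_2(\Omega_i)$ invariant and $K_t>0$ on $\Omega_i\times\Omega_i$ for all $t>0$.
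The lower bound in $(\ref{eAro})$ holds for $t\in\langle0,1]$ almost uniformly on each bounded
measurable subset of $\Omega_i$.
If $d\leq3$ the same is true of both bounds.
\end{cor}
\proof
Let $X$ and $X'$ be two of the sets in Proposition~\ref{p10}, which we may take to be pairwise
disjoint.
The form $h_0$ is a strongly local Dirichlet form.
So by the theorem of Ariyoshi and Hino \cite{AH} there is a $\delta\in[0,\infty]$ such that
$(\one_{X'},S_s\one_X)\leq(|X|\,|X'|)^{1/2}e^{-\delta/s}$ for all $s>0$ and
$s\log(\one_{X'},S_s\one_X)\to-\delta$ as $s\to0$.
If $\delta=\infty$ then $K_t=0$ almost everywhere on $X\times X'$.
Otherwise $(\one_{X'},S_s\one_X)\geq e^{-(\delta+1)/s}$ for all $s\leq s_0$, say.
Let $t\leq1$, $s=s_0\wedge(t/2)$ and $\sigma=(t-s)/2$.
Then Proposition~\ref{p10} gives
\[
K_t(x\,;y)=(k^y_\sigma,S_sk^x_\sigma)\geq c\,e^{-c'/t}
\]
for all $x\in X$ and $y\in X'$.
By the semigroup property $K_t>0$ on $X\times X'$ for all $t>0$, and the condition
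$\delta<\infty$ defines an equivalence relation.
Let the $\Omega_i$ be the unions of its classes.
The last estimate is a Gaussian lower bound when $|x-y|\geq r$.
Theorem~\ref{t1} covers the case $|x-y|\leq r$ and gives the upper bound.\eop

\end{document}
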